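# A short proof of Müller's non-solvability theorem, with the sharp rank bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller proved that a large class of doubly characteristic differential operators is not locally solvable. His proof finds a common zero of two real quadratic forms at which their Poisson bracket does not vanish. We give a short elementary proof, based on restricting the forms to lines contained in one of the two quadrics. It also lowers Müller's rank bounds 17 and 9 to 5. The theorem is false with the bound 4.

## 1. Results and previous work

A *form* is a real quadratic form. It is *indefinite* if it takes both signs. We write $\partial_e$ for the derivative in the direction $e$. The *radical* of a form $k$ is $\{e:\partial_ek\equiv0\}$, the kernel of its matrix.

An invertible real skew-symmetric $m\times m$ matrix $J$ defines a Poisson bracket and a symplectic form on $\mathbb R^m$:
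$$\{f,g\}=\nabla f\cdot J\nabla g,\qquad \omega(x,y)=(J^{-1}x)\cdot y .$$
For forms $f,g$, let $P=\operatorname{span}_{\mathbb R}\{f,g\}$, and let $R$ be the intersection of their radicals. Consider the following conditions.

- **(a)** Every nonzero member of $P$ is indefinite (the pair is *non-dissipative*).
- **(b)** The forms $f$, $g$ and $\{f,g\}$ are linearly independent.
- **(c)** Some member of $P$ has rank at least $5$.
- **(d)** Either (i) every nonzero member of $P$ has rank at least $3$, or (ii) some member has rank $2$ and $\omega$ is nondegenerate on $R$. Here $R=0$ is allowed.

On an open set $\Omega\subset\mathbb R^n$, let
$$L=\sum_{j,k=1}^m\alpha_{jk}(x)X_jX_k+\text{lower order terms},\qquad X_j=\frac{\partial}{\partial x_j}+\sum_{l=m+1}^nE_{jl}(x)\frac{\partial}{\partial x_l}.$$
All coefficients are smooth, $(\alpha_{jk})$ is complex symmetric, and $E=(E_{jl})$ is real. Write $\xi=(\xi',\xi'')\in\mathbb R^m\times\mathbb R^{n-m}$ and $q(x,\xi)=\xi'+E(x)\xi''$. The matrix $J_{(x,\xi'')}=(\{q_j,q_k\})$ of canonical Poisson brackets on $T^*\Omega$ does not depend on $\xi'$.

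The operator $L$ is *locally solvable* at $x_0$ if $x_0$ has an open neighbourhood $U$ with $C_0^\infty(U)\subset L\mathcal D'(U)$.

**Theorem 1.** *Let $x_0\in\Omega$ and $\xi_0''\ne0$, and suppose that $J=J_{(x_0,\xi_0'')}$ is invertible. Define forms on $\mathbb R^m$ by $f(z)+ig(z)=\sum\alpha_{jk}(x_0)z_jz_k$. If (a)–(d) hold, then $L$ is not locally solvable at $x_0$.*

**Theorem 2.** *If forms $f,g$ satisfy (a)–(d), there is $z\in\mathbb R^m$ with $f(z)=g(z)=0$ and $\{f,g\}(z)\neq0$.*

**Previous results.** Müller [M1, Theorems 1.2 and 1.3] proved both theorems with the number 5 in (c) replaced by 17 in case (i) and by 9 in case (ii). In [M2] he extended the result to operators of any order, with the same bounds, and left their optimality open. Earlier, Müller and Peloso [MP] had treated the operators $\sum\lambda_{jk}X_jY_k$ on the Heisenberg groups $\mathbb H_d$, $d\ge7$. I know of no proof of the general theorem other than Müller's.

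Theorem 2 takes up most of [M1]. The proof there first shows, through a study of ellipsoids, that the two quadrics meet transversally somewhere. It then stratifies their intersection and analyses pairs of tangent spaces in a number of cases.

**What is new.** The main contribution is the proof in Section 2, and in particular Proposition 5. It needs no transversal point, stratification or algebraic geometry. It uses only linear algebra, connectedness, and the fact that a nonzero real polynomial cannot vanish on a nonempty open set. It also gives the sharp bound 5 and identifies all exceptions to Theorem 2 when (d) is dropped (Section 4).

The only theorem we quote is Hörmander's classical necessary condition. As in [M1], it serves only to pass from Theorem 2 to Theorem 1.

## 2. Proof of Theorem 2

Let $n_+(k)$ and $n_-(k)$ be the numbers of positive and negative squares of a form $k$. We use three facts from linear algebra:

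- A product of two linear forms has rank at most 2.
- Restriction to a hyperplane lowers the rank by at most 2, since it deletes one row and one column.
- A zero of a semidefinite form lies in its radical, by the Cauchy–Schwarz inequality.

### Two lemmas

The first is a version of Finsler's lemma [F]. The proof is a rotation argument familiar from work on the S-lemma (compare [SZ]).

**Lemma 3.** *Let $f$ be an indefinite form and $g$ any form.*

1. *If $g\ge0$ on $\{f=0\}$, then $g-cf\ge0$ for some $c\in\mathbb R$.*
2. *If $g=0$ on $\{f=0\}$, then $g=cf$ for some $c\in\mathbb R$.*

*Proof.* Take any $x,y$ with $f(x)=1$ and $f(y)=-1$. Put
$$x_\theta=x\cos\theta+y\sin\theta,\qquad y_\theta=-x\sin\theta+y\cos\theta .$$
Every form $k$ satisfies $k(x_\theta)+k(y_\theta)=k(x)+k(y)$. By the intermediate value theorem, $f(x_\theta)=0$ for some $\theta$, and then $f(y_\theta)=0$ too. Hence $g(x)+g(y)\ge0$, with equality in case 2.

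So there is one constant $c$ with $g(x)\ge c\ge-g(y)$ for all such $x,y$, again with equalities in case 2. By homogeneity, the conclusion holds where $f\neq0$. Where $f=0$, it is the hypothesis. ∎

Applying part 1 to $g$ and to $-g$ gives:

> **(∗)** If $P$ satisfies (a) and $f,g$ is any basis of $P$, then $g$ takes both signs on $\{f=0\}$.

Next we follow the signature around the pencil $P$. This is a standard device for pairs of real forms (see [SD], [LS]).

**Lemma 4.** *A two-dimensional space $P$ of forms satisfying (a) and (c) contains either a product of two independent linear forms, or a form of rank at least $5$ with $n_+\ge2$ and $n_-\ge2$.*

*Proof.* Suppose $P$ contains no such product, that is, no form with $n_+=n_-=1$. By (a), the open sets $U_\pm=\{k\in P:n_\pm(k)\ge2\}$ then have union $P\setminus\{0\}$, which is connected. Both are nonempty, because $U_-=-U_+$. Therefore they meet. By (c), some $5\times5$ minor is a nonzero polynomial on $P$. It cannot vanish on all of $U_+\cap U_-$. ∎

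### The main step

The idea is that $h/g$ is constant along every line in the quadric $\{f=0\}$ on which $g$ changes sign. There are enough such lines to force $h/g$ to be constant on the quadric.

**Proposition 5.** *Let $f$ be a form of rank at least $5$ with $n_\pm(f)\ge2$, and let $g$ be a form taking both signs on $\{f=0\}$. Then every form $h$ that vanishes on $\{f=g=0\}$ is a linear combination of $f$ and $g$.*

*Proof.* Choose linear coordinates $(s,t,y)\in\mathbb R\times\mathbb R\times W$ in which
$$f=Q(y)-st .$$
The form $Q$ is indefinite and has rank at least 3. Parametrize the quadric stereographically, putting
$$\varphi(y)=(1,Q(y),y),\qquad G=g\circ\varphi,\qquad H=h\circ\varphi .$$

The multiples of the points $\varphi(y)$ are dense in $\{f=0\}$. Indeed, they include all zeros with $s\neq0$. A zero $(0,0,y)$ is a limit of zeros $(\varepsilon,0,y)$. A zero $(0,t,y)$ with $t\ne0$ is a limit of zeros $(Q(y')/t,t,y')$ with $Q(y')\ne0$. In particular, the polynomial $G$ takes both signs.

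Consider the linear subspace
$$W_0=\{w\in W:\ G\,\partial_wH-H\,\partial_wG\equiv0\}.$$
It suffices to prove $W_0=W$. For then $H/G$ is a constant $\lambda$ on a ball where $G\ne0$, so $H\equiv\lambda G$. By density, $h-\lambda g$ vanishes on $\{f=0\}$, and by Lemma 3(2) it is a multiple of $f$.

Suppose that $W_0\neq W$, and let $S=\{w\in W\setminus W_0:Q(w)=0\}$.

*Step 1: $S$ spans $W$.* Otherwise there are nonzero linear forms $\ell$ and $\ell'$ vanishing on $W_0$ and on $S$ respectively. Then $\ell\ell'$ vanishes on $\{Q=0\}$, so it is a nonzero multiple of $Q$ by Lemma 3(2). This contradicts $\operatorname{rank}Q\ge3$.

*Step 2: $G$ changes sign in some direction $w\in S$.* The set $S$ spans $W$ and is invariant under nonzero scalars. So there are points $y_0,\dots,y_N$ with $G(y_0)>0>G(y_N)$ and all $y_{j+1}-y_j\in S$. The polynomial $\eta\mapsto\prod_jG(y_j+\eta)$ is nonzero, so after a small common translation we also have $G(y_j)\ne0$ for all $j$. The sign of $G$ then changes at some step $w=y_{j+1}-y_j$. Thus the open set
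$$O=\{y\in W:G(y)\,G(y+w)<0\}$$
is nonempty.

*Step 3: this $w$ lies in $W_0$.* Let $y\in O$. Since $Q(w)=0$, the map $\tau\mapsto\varphi(y+\tau w)$ is affine. The form $f$ vanishes on its image, hence on the plane $\Pi$ spanned by $\varphi(y)$ and $\varphi(y+w)$. On $\Pi$, the form $g$ is indefinite and $h$ vanishes wherever $g$ does. Lemma 3(2) gives $h=cg$ on $\Pi$, so $H=cG$ on the line $y+\mathbb Rw$.

Therefore the polynomial $G\,\partial_wH-H\,\partial_wG$ vanishes at every $y\in O$, and so vanishes identically. This says $w\in W_0$, contradicting $w\in S$. ∎

### Conclusion of the proof

Assume (a)–(c), and suppose that $h=\{f,g\}$ vanishes on $\{f=g=0\}$. We show that (d) fails. We may change the basis $f,g$ of $P$ freely: this preserves $R$ and the common zeros, and multiplies $h$ by a nonzero constant.

If $P$ contained a form of rank at least 5 with $n_\pm\ge2$, then (∗) and Proposition 5 would give $h\in P$, contrary to (b). So by Lemma 4 and (c) we may assume
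$$g=uv,\qquad \operatorname{rank}f\ge5,$$
where $u,v$ are independent linear forms. Thus (d)(i) fails. It remains to show that $\omega$ is degenerate on $R$.

By (∗), $f$ takes both signs on $\{u=0\}\cup\{v=0\}$. Its rank on $\{u=v=0\}$ is at least 1, so it is nonzero at a point lying in both hyperplanes. Hence $f$ is indefinite on at least one of them, say $\{u=0\}$.

Put $e=J\nabla u\ne0$. Then $\{\,\cdot\,,u\}=\partial_e$ and $\omega(e,\cdot)=u$. In particular $u(e)=0$, and
$$h=u\{f,v\}+v\,\partial_ef .$$
On the hyperplane $\{u=0\}$, Lemma 3(2) gives $v\,\partial_ef=h=\lambda f$. There $f$ has rank at least 3, while $v\,\partial_ef$ has rank at most 2, so $\lambda=0$. Thus $h$ and the linear form $\partial_ef$ both vanish on $\{u=0\}$. For some constant $c$ we therefore have
$$\partial_ef=c\,u,\qquad \partial_eg=v(e)\,u. \tag{1}$$

If $f$ were also indefinite on $\{v=0\}$, the same argument would show that $h$ vanishes there. Then $h\in\mathbb Rg$ by Lemma 3(2), contrary to (b). So $f$ is semidefinite on $\{v=0\}$. This forces both constants in (1) to vanish:

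- Suppose $v(e)\ne0$. By (1), the nonzero form $f-\frac{c}{v(e)}g\in P$ is constant in the direction $e$. It equals $f$ on the complementary hyperplane $\{v=0\}$, so it is semidefinite. This contradicts (a). Hence $v(e)=0$.
- Now $e\in\{v=0\}$ and $2f(e)=(\partial_ef)(e)=c\,u(e)=0$. So $e$ lies in the radical of the semidefinite form $f|_{\{v=0\}}$. This means that $cu=\partial_ef$ vanishes on $\{v=0\}$. Hence $c=0$.

By (1), $e\in R$. Every $r\in R$ satisfies $0=\partial_rg=u(r)v+v(r)u$, so $\omega(e,r)=u(r)=0$. Thus $\omega$ is degenerate on $R$, and (d)(ii) fails too. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

This reduction is Müller's. It uses the following result.

**Hörmander's condition** [H, Theorem 6.1.1]. *Let a differential operator with smooth coefficients have principal symbol $a+ib$, with $a,b$ real. If $a=b=0$ and $\{a,b\}\ne0$ at a point $(x,\xi)$ with $\xi\neq0$, then the operator is not locally solvable at $x$.*

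Up to a nonzero real factor, the principal symbol of $L$ is $a+ib=\sum\alpha_{jk}(x)q_jq_k$. Take $z$ from Theorem 2 and put
$$\xi_\varepsilon=(\varepsilon z-E(x_0)\xi_0'',\ \xi_0'')\neq0 .$$
At $(x_0,\xi_\varepsilon)$ we have $q=\varepsilon z$ and $\{q_j,q_k\}=J_{jk}$. In particular $a=b=0$ there.

Expand $\{a,b\}$ by the Leibniz rule. Every term in which a coefficient $\alpha_{jk}$ is differentiated keeps at least three factors $q_j$. Hence
$$\{a,b\}(x_0,\xi_\varepsilon)=\varepsilon^2\{f,g\}(z)+O(\varepsilon^3).$$
This is nonzero for small $\varepsilon>0$, so $L$ is not locally solvable at $x_0$. ∎

## 4. Complements

Nothing in this section is needed for Theorems 1 and 2.

### Operators of any order

The main theorem of [M2] also holds with the bound 5.

**Corollary 6.** *Let the principal symbol $p$ of a differential operator with smooth coefficients satisfy $p=0$ and $dp=0$ at $\rho=(x_0,\xi_0)$, where $\xi_0\ne0$. Let $f+ig$ be the quadratic term of its Taylor series at $\rho$. If $f,g$ satisfy (a)–(d) for the canonical bracket on $\mathbb R^{2n}$, then the operator is not locally solvable at $x_0$.*

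*Proof.* The function $p_\varepsilon(w)=\varepsilon^{-2}p(\rho+\varepsilon w)$ extends smoothly to $\varepsilon=0$, with $p_0=f+ig$. Take $z$ from Theorem 2. Since $\{f,g\}(z)\ne0$, the differentials $df$ and $dg$ are independent at $z$. The implicit function theorem gives points $z_\varepsilon\to z$ with $p_\varepsilon(z_\varepsilon)=0$. Moreover,
$$\varepsilon^{-2}\{\operatorname{Re}p,\operatorname{Im}p\}(\rho+\varepsilon z_\varepsilon)=\{\operatorname{Re}p_\varepsilon,\operatorname{Im}p_\varepsilon\}(z_\varepsilon)\longrightarrow\{f,g\}(z)\ne0 .$$
By Hörmander's condition, local solvability fails at points tending to $x_0$. The set where it holds is open, so it fails at $x_0$. ∎

### The exceptions when (d) is dropped

**Corollary 7.** *Assume (a)–(c). Then $\{f,g\}$ vanishes on $\{f=g=0\}$ if and only if $P$ has a basis $k,\ uv$ such that $u,v$ are linear, $\{k,u\}=\{v,u\}=0$, and $k$ is semidefinite on $\{v=0\}$.*

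*Proof.* Necessity was shown at the end of Section 2. Conversely, for such a basis $\{k,uv\}=u\,\partial_{e'}k$, where $e'=J\nabla v$ lies in $\{v=0\}$. A common zero $z$ with $u(z)\neq0$ is a zero of the semidefinite form $k|_{\{v=0\}}$. It therefore lies in the radical of that form, and $(\partial_{e'}k)(z)=0$. ∎

The example in [M1, Remarks 3.6(b)] is of this type.

### Sharpness

Use coordinates $x_1,x_2,y_1,y_2$ on $\mathbb R^4$, with $\{x_j,y_k\}=\delta_{jk}$ and $\{x_j,x_k\}=\{y_j,y_k\}=0$. The forms below have trace zero, so (a) holds.

*Case (i).* This example comes from [KM]; see [M1, Remarks 3.6(a)]. Let
$$f+ig=(x_1+ix_2)(y_1+iy_2),\qquad \{f,g\}=2(x_2y_1-x_1y_2).$$
Condition (b) holds, and every nonzero member of $P$ has rank 4. At a common zero, $x=0$ or $y=0$, so the bracket vanishes.

*Case (ii).* Let
$$f=x_1x_2+y_1y_2,\qquad g=x_1y_1,\qquad \{f,g\}=x_1x_2-y_1y_2 .$$
Condition (b) holds, $f$ has rank 4, $g$ has rank 2, and $R=0$. At a common zero both $x_1x_2$ and $y_1y_2$ vanish, so the bracket does too.

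Thus 5 cannot be replaced by 4 in either case of Theorem 2.

Theorem 1 also becomes false with the bound 4. Let $X_j,Y_j$ now denote the standard left-invariant fields on $\mathbb H_2$. The first example corresponds to
$$L=(X_1+iX_2)(Y_1+iY_2).$$
The two fields in each factor commute and are independent, so each factor is a Cauchy–Riemann operator in suitable local coordinates. Convolution with the Cauchy kernel gives smooth solutions for smooth compactly supported data. Solving twice, with a cutoff in between, shows that $L$ is locally solvable.

*A remark on the literature.* The introductions of [M1] and [M2] mention failures of the theorem for maximal rank "5 or 7" and "4 or 6" respectively, citing examples on $\mathbb H_2$ and $\mathbb H_3$ from [KM] and [MP]. These numbers are the dimensions of the two groups and the sizes of the coefficient matrices. By Theorem 1, a locally solvable example satisfying the other hypotheses must have maximal rank at most 4. I have not re-examined the example in [MP], but size 6 is compatible with maximal rank 4. For instance, $(X_1+iX_2)(Y_2+iY_3)$ on $\mathbb H_3$ satisfies (a), (b) and (d), has maximal rank 4, and is locally solvable by the argument just given.
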